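# Global Adaptive Tracking of Euler–Lagrange Systems by Smooth Position Feedback

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a robot with unknown inertia and no velocity sensor, "global tracking" has so far come with qualifications. A gain must exceed a bound computed from the unknown plant, the controller must start in a special set, the torque must jump, or the joints must supply friction. We show that none of these is necessary. We give an explicit, smooth, finite-dimensional position-feedback controller that achieves asymptotic tracking with bounded signals from every initial state of the plant and of the controller. It requires no bound on the unknown parameters and no persistent excitation. The inertia matrix may be unbounded, so arbitrary chains of revolute and prismatic joints are covered. The position error satisfies a global practical KL estimate of exponential type under every bounded disturbance, and the parameter estimate converges when the regressor is persistently exciting. A deadzone version keeps all signals bounded under persistent disturbances of unknown size, subject to a smallness condition on the deadzone. An example shows that this condition cannot be dropped.

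## 1. Introduction

Most robots measure their joint positions but not their joint velocities, and their inertia changes with the payload. Tracking control with both handicaps has been studied since the 1990s. The difficulty is the Coriolis force, which is quadratic in the unmeasured velocity and has unknown coefficients. Superlinear growth in an unmeasured state can be a true obstruction: for integers $j\ge3$, the system $\ddot q=\dot q^{\,j}+u$ cannot be globally stabilized by continuous dynamic feedback of $q$ [11]. The existing approaches can be grouped as follows.

i) When the model is known, global tracking is obtained in [14] with the speed observer of [1], and in [9] with a linear filter. Both controllers use the inertia matrix.

ii) Adaptive controllers that combine a velocity filter with desired-trajectory compensation [15] give semi-global tracking; see [2], [5].

iii) The closest works are [19], [18] and [10]. The adaptive controllers of [19], [18] are global with respect to the plant state. They assume bounded inertia and choose their gains from bounds on the model. In [19] the filter must also be initialized in a particular invariant set (see the discussion in [9]). The adaptive observer-controller of [10] is globally convergent, with a torque that is discontinuous at isolated times. Global practical tracking for revolute arms is obtained in [3].

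iv) Uniform global asymptotic stability is proved in [17] for robots with enough viscous friction, when the regressor is persistently exciting.

v) The recent model-free designs [4], [12] keep the error in a prescribed funnel. They restrict the initial state and need a design parameter to be small relative to the plant data. They do not give asymptotic tracking.

Loría [9] stresses that a global result must cover all closed-loop states, including those of the controller. With this meaning of the word, the following question has, to our knowledge, remained open, even for revolute arms.

> *Is there a smooth position-feedback controller which, with no bound on the unknown parameters and with no friction or excitation, achieves global asymptotic tracking with bounded signals?*

In this paper we answer the question affirmatively, for a class of systems that also contains robots with prismatic joints. The controller is a lead compensator whose gain and pole increase with one adapted scalar $k$, together with an adaptive feedforward term. The Coriolis force is dominated by the *rate of growth* of the gain. This replaces the barrier in the filter of [19], and it is the reason that the controller has no singular set.

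Several ingredients are known. The filter structure, and the integration by parts that removes the velocity from the update law, come from [2], [19]. Gain adaptation goes back to [16]. Dividing a Lyapunov function by a growing gain is the dynamic scaling of [13], used for known mechanical systems in [1]. The switching leakage is from [6], and the combination of a deadzone with a dynamic gain is from [8]. From [7] we take the technique of using two Lyapunov-like functions, one for convergence and one for a KL estimate.

Section 2 describes the plant and the controller and states two lemmas. Section 3 contains the tracking results and Section 4 treats persistent disturbances. Section 5 gives examples. All proofs are in Section 6.

### Notation and notions

We write $|\cdot|$ for the Euclidean norm and the induced matrix norm, $x'$ for the transpose of $x$, and $s^+=\max(s,0)$. The norms of $L^2$ and $L^\infty$ on $[0,\infty)$ are $\|\cdot\|_2$ and $\|\cdot\|_\infty$. The class $K_\infty$ consists of the continuous increasing bijections of $[0,\infty)$. Solutions are understood in the sense of Carathéodory, and differential inequalities hold almost everywhere.

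We use Barbălat's lemma in two forms. An integrable Lipschitz function on $[0,\infty)$ tends to zero. If a function has a finite limit and a Lipschitz derivative, then the derivative tends to zero.

**Definition 1.** A matrix function $Y$ is *persistently exciting* (PE) if there exist $T,\mu>0$ such that $\int_t^{t+T}Y(s)'Y(s)\,ds\ge\mu I$ for all $t\ge0$.

## 2. The plant and the controller

Consider the system

$$M(q)\ddot q+C(q,\dot q)\dot q+F(q,\dot q)=u+d,\tag{1}$$

where $q\in\mathbb R^n$ is measured, $u\in\mathbb R^n$ is the control and $d\in L^\infty$ is a disturbance. The inertia matrix $M$ is $C^2$, symmetric and positive definite. The locally Lipschitz map $F$ collects gravity, friction and other forces. The matrix $C$ is formed from the Christoffel symbols of $M$. Thus $C(q,v)$ is linear in $v$, and

$$C(q,v)w=C(q,w)v,\qquad \tfrac{d}{dt}M(q)=C(q,\dot q)+C(q,\dot q)'.\tag{2}$$

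The functions $M$, $C$ and $F$ are unknown.

**Assumption 1.** There exist a known $C^\infty$ function $\rho:\mathbb R^n\to[1,\infty)$ and an *unknown* constant $c\ge1$ such that, for all $q,v,w\in\mathbb R^n$,

$$|M(q)|\le c\rho(q),\qquad |M(q)^{-1}|\le c\rho(q),\qquad |C(q,v)|\le c\rho(q)|v|,$$

$$|F(q,v)|\le c\rho(q)(1+|v|)^2,\qquad w'\big(F(q,v+w)-F(q,v)\big)\ge-c\rho(q)(1+|v|)|w|^2.$$

The assumption allows zero friction, viscous terms of either sign, and monotone quadratic drag. For rigid open chains one can take $\rho(q)=1+|q|^2$, and $\rho\equiv1$ if all joints are revolute (Section 5).

**Assumption 2.** The reference $r:[0,\infty)\to\mathbb R^n$ is $C^2$ and the regressor $Y:[0,\infty)\to\mathbb R^{n\times m}$ is $C^1$. The signals $r,Y,\dot Y$ are available to the controller. There is an *unknown* constant $B$ that bounds $|r|,|\dot r|,|\ddot r|,|Y|$ and $|\dot Y|$.

Define

$$N(q,v,a):=M(q)a+C(q,v)v+F(q,v),\qquad \tau:=N(r,\dot r,\ddot r).$$

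The bounded signal $\tau$ is the torque required along the reference. For $\theta\in\mathbb R^m$ define the mismatch

$$\delta:=d+Y\theta-\tau.\tag{3}$$

In the classical problem, $d=0$, the reference has three bounded derivatives, and $Y$ is the usual robot regressor evaluated along the reference. Then $\delta\equiv0$ for the true parameter vector $\theta$.

Fix constants $k_0\ge1$, $\gamma>0$ and $\varepsilon\in[0,1]$. Fix a non-decreasing $C^\infty$ function $h$ with $h(s)=0$ for $s\le0$, $h(s)>0$ for $s>0$, and $h(s)=1$ for $s\ge1$. Put $\chi_0(s)=s$, and $\chi_\varepsilon(s)=s\,h(s/\varepsilon-1)$ for $\varepsilon>0$. For $s\ge0$ we then have

$$(s-2\varepsilon)^+\le\chi_\varepsilon(s)\le s,\qquad \chi_\varepsilon(s)>0\iff s>\varepsilon.\tag{4}$$

The controller has the state $(p,\xi,\zeta)\in\mathbb R^n\times\mathbb R^m\times\mathbb R$ and computes the signals

$$e=q-r,\qquad y=p-e,\qquad \hat\theta=\xi-\gamma Y'e,\qquad k=k_0+\exp(\zeta),$$

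$$D=|e|^2+k^2|y|^2,\qquad \Omega=\rho(q)^4D,\qquad \chi=\chi_\varepsilon(\Omega),\qquad \sigma=h(|\hat\theta|^2-k^2).$$

It is given by

$$\begin{aligned}
u&=Y\hat\theta+k^6(y-e),\\
\dot p&=(k-1)e-(k^2+k+\chi)y,\\
\dot\xi&=\gamma\dot Y'e-\gamma Y'(e+ky)-\sigma\hat\theta,\\
\dot\zeta&=k\exp(-\zeta)\,\chi .
\end{aligned}\tag{5}$$

The right-hand sides are globally defined $C^\infty$ functions of $(p,\xi,\zeta,q,r,Y,\dot Y)$. They contain neither $\dot q$ nor the time. We write $X=(e,\dot e,p,\xi,\zeta)$ for the closed-loop state. Direct differentiation gives

$$\dot k=k\chi,\qquad \frac{d}{dt}(ky)=k\big(-\dot e+(k-1)e-(k+1)ky\big),\qquad \frac{d\hat\theta}{dt}=-\gamma Y'(\dot e+e+ky)-\sigma\hat\theta.\tag{6}$$

In particular, $k$ is non-decreasing and $k>k_0\ge1$.

For a constant $\kappa\ge1$, which is used only in the analysis, define

$$\eta_\kappa=\dot e+e+\kappa ky,\qquad E_\kappa=\eta_\kappa'M(q)\eta_\kappa,\qquad H=\tfrac12\big(|e|^2+|y|^2\big),$$

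$$W_\kappa=\frac{E_\kappa}{2k^6}+H,\qquad V_\kappa=W_\kappa+\frac{|\hat\theta|^2}{2\gamma k^6}.\tag{7}$$

Note that $2H\le D\le\Omega$. Assumptions 1 and 2 are in force in all the statements below.

**Lemma 1.** *There is a constant $A\ge1$, depending only on $M,F,\rho$ and $B$, with the following property. Suppose that*

$$8A\varepsilon\le k_0^2.\tag{8}$$

*Then, for every $\kappa\ge1$ and along every solution of (1), (5), the inequality*

$$\begin{aligned}
\dot W_\kappa\le{}&-\frac{E_\kappa}{2k^6}-D+\Big(\frac{A\kappa}{k}-3\Big)\frac{\chi E_\kappa}{k^6}+(\kappa-1)k\,y'(y-e)\\
&+\frac{\eta_\kappa'(Y\hat\theta+d-\tau)-|\eta_\kappa|^2}{k^6}+\frac{A\kappa^3}{k^3}\,\Omega
\end{aligned}\tag{9}$$

*holds whenever $\kappa k\ge2A+1$.*

**Remark on Lemma 1.** Condition (8) is automatic when $\varepsilon=0$. In the third term of (9), $A\kappa/k$ accounts for the Coriolis force, while $-3$ comes from differentiating $k^{-6}$. For $\kappa=1$ this term is non-positive once $k$ exceeds a threshold that depends on the plant and the reference *but not on the state*. The term $-\chi y$ in (5) is equally important. It removes $\dot k$ from the derivative of $ky$ in (6), which is what allows unbounded inertia.

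Define

$$\rho_1:=\max_{|q|\le B+1}\rho(q),\qquad k^*:=2A\rho_1^4+1,\qquad G:=2A+\frac2\gamma+\frac14\|d-\tau\|_\infty^2.$$

**Lemma 2.** *Suppose that (8) holds and let $d\in L^\infty$. Then every solution of (1), (5) exists for all $t\ge0$, and the following statements hold.*

*(a) Whenever $k\ge k^*$,*

$$\dot V_1\le-V_1-\tfrac12D+Gk^{-3}(1+\chi).\tag{10}$$

*If $k(s)\ge k^*$, then for all $t\ge s$,*

$$V_1(t)\le\exp(-(t-s))V_1(s)+2G\,k(s)^{-3}.\tag{11}$$

*(b) There exist $\alpha\in K_\infty$ and $\beta\ge0$, independent of $X(0)$, such that*

$$V_1(t)\le\alpha(|X(0)|)\exp(-t)+\beta\quad\text{for all }t\ge0.\tag{12}$$

*(c) If $k$ is bounded, then $X$ and $u$ are bounded and $\chi(t)\to0$. The bounds depend on the solution only through upper bounds for $|X(0)|$ and $\sup k$.*

## 3. Tracking without known bounds

The following theorem answers the question in the Introduction.

**Theorem 1.** *Let $\varepsilon=0$, and let $k_0\ge1$ and $\gamma>0$ be arbitrary. For every $d\in L^\infty$ and every initial state $X(0)\in\mathbb R^{3n+m+1}$, the solution of (1), (5) exists for all $t\ge0$ and satisfies $e(t)\to0$.*

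*Suppose in addition that $\delta\in L^2$ for some $\theta\in\mathbb R^m$. Then:*

*(i) $X$ and $u$ are bounded, uniformly for $X(0)$ in bounded sets, and $k(t)$ has a finite limit;*

*(ii) $e(t)\to0$, $\dot e(t)\to0$ and $y(t)\to0$;*

*(iii) if $\delta\equiv0$ and $Y$ is PE, then $\hat\theta(t)\to\theta$.*

The next result quantifies the transient. It does not require the plant to be linearly parameterized.

**Theorem 2.** *Suppose that (8) holds, as it does for $\varepsilon=0$, and let $d\in L^\infty$. Then there exist $\bar\alpha\in K_\infty$ and $\bar\beta\ge0$ such that every solution satisfies*

$$|e(t)|^2\le\bar\alpha(|X(0)|)\exp(-t)+\bar\beta\quad\text{for all }t\ge0.\tag{13}$$

*If $k_0\ge k^*$, one can take $\bar\beta=4Gk_0^{-3}$.*

When bounds on the plant happen to be known, $k_0$ can be chosen above the unknown thresholds. Under PE the residual then disappears.

**Theorem 3.** *Let $\varepsilon=0$, $\delta\equiv0$ and $k_0\ge\max(k^*,|\theta|+1)$. Put $Z=(e,\dot e,y,\hat\theta-\theta)$. For every $R>0$ there is $L_R>0$ such that all solutions with $|X(0)|\le R$ satisfy $|Z(t)|\le L_R|Z(0)|$ for $t\ge0$. If $Y$ is PE, then $L_R$ and $\lambda_R>0$ can be chosen so that*

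$$|Z(t)|\le L_R\exp(-\lambda_Rt)\,|Z(0)|\quad\text{for all }t\ge0.\tag{14}$$

**Remarks.**

(a) The design in Theorem 1 involves no gain condition. The constants $c,B,A,k^*$ and $|\theta|$ appear only in the analysis.

(b) The gain $k$ need not reach $k^*$. If it stays below this threshold, the proof shows that tracking occurs anyway.

(c) The function $\bar\alpha$ and the constant $\bar\beta$ depend on the plant, the design constants, $B$ and $\|d\|_\infty$. Since $G$ does not depend on $k_0$, the residual in (13) can be made arbitrarily small by increasing $k_0$.

(d) The constants depend on the time-varying signals only through their norms and the PE constants. The estimates are therefore uniform in the initial time.

## 4. Persistent disturbances

If $\varepsilon=0$ and $\delta\notin L^2$, Theorem 1 still gives $e(t)\to0$, but the gain may grow without bound. A deadzone prevents this.

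**Theorem 4.** *Let $\varepsilon\in(0,1]$ and suppose that (8) holds. For every $d\in L^\infty$, the state $X$ and the control $u$ are bounded, uniformly for $X(0)$ in bounded sets. Moreover, (13) holds and*

$$\limsup_{t\to\infty}|e(t)|\le\sqrt\varepsilon.\tag{15}$$

**Remark.** Condition (8) involves neither the disturbance nor the initial state. For a given plant and reference bound, it holds for all small $\varepsilon$ and for all large $k_0$. No parameterization is needed, and one may take $Y\equiv0$. Example 2 shows that Theorem 4 is false without (8).

## 5. Examples

**Example 1 (open chains).** Consider an open chain of rigid links with revolute and prismatic joints. Its kinetic energy is $\frac12\sum_i\mathcal V_i'\mathcal G_i\mathcal V_i$, where $\mathcal V_i$ is the body twist of link $i$ and $\mathcal G_i$ is its constant, positive definite spatial inertia. The twists satisfy

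$$\mathcal V_i=\mathrm{Ad}_i(q_i)\mathcal V_{i-1}+\mathcal S_i\dot q_i,\qquad \mathcal V_0=0,$$

with constant joint axes $\mathcal S_i\ne0$.

Any product of consecutive matrices $\mathrm{Ad}_i$ is the adjoint matrix of a rigid motion. Its entries are affine in the prismatic coordinates, with coefficients that are trigonometric polynomials in the revolute coordinates. Hence $M$ and its first derivatives are $O(1+|q|^2)$. Solving the recursion for $\mathcal S_i\dot q_i$ gives $|\dot q|^2\le c(1+|q|^2)\,\dot q'M(q)\dot q$ for some $c$. The gravity force is $O(1+|q|)$. Thus Assumption 1 holds with $\rho(q)=1+|q|^2$, whatever the masses and inertias. For revolute chains all these quantities are bounded, and $\rho\equiv1$ suffices.

A specific case is the frictionless telescopic arm

$$\begin{aligned}
(\theta_1+\theta_2q_2^2)\ddot q_1+2\theta_2q_2\dot q_1\dot q_2+\theta_3q_2\cos q_1&=u_1,\\
\theta_2\ddot q_2-\theta_2q_2\dot q_1^2+\theta_3\sin q_1&=u_2 .
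\end{aligned}$$

Its inertia matrix is unbounded, so it lies outside the hypotheses of [9], [18], [19]. Take $\rho(q)=1+q_2^2$, $k_0=\gamma=1$, $\varepsilon=0$ and

$$Y=\begin{pmatrix}\ddot r_1&r_2^2\ddot r_1+2r_2\dot r_1\dot r_2&r_2\cos r_1\\0&\ddot r_2-r_2\dot r_1^2&\sin r_1\end{pmatrix}.$$

By Theorem 1, this one controller achieves global asymptotic tracking with bounded signals for all $\theta_1,\theta_2>0$, all $\theta_3\in\mathbb R$, and every bounded $C^3$ reference with three bounded derivatives.

**Example 2 (condition (8) cannot be dropped).** Fix $\varepsilon\in(0,1]$ and $\bar k>k_0$. Choose $a>0$ with $a^2(1+9\bar k^2)<\varepsilon$. Let $n=2$, $F=0$, $r=0$, $Y=0$ and

$$M(q)=\big(1+\exp(2-2|q|^2/a^2)\big)I.$$

Assumption 1 holds with $\rho\equiv1$. On the circle $|q|=a$ we have $M=2I$, and $C(q,v)v=2|v|^2q/a^2$ for tangent vectors $v$. Hence the motion $q(t)=a(\cos t^2,\sin t^2)'$ requires only the bounded force

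$$f(t)=4a(-\sin t^2,\cos t^2)'.$$

Feed this motion to the controller, with $p(0)=0$, $\xi(0)=0$ and $k(0)=\bar k$. While $\Omega<\varepsilon$, the gain is constant and

$$\dot p=(\bar k^2+2\bar k-1)e-(\bar k^2+\bar k)p.$$

This gives $|p|\le2a$, $|y|\le3a$ and $\Omega\le a^2(1+9\bar k^2)<\varepsilon$. So the deadzone is never left, and $u$ is bounded. With the bounded disturbance $d=f-u$ we obtain a closed-loop solution for which $|\dot q(t)|=2at\to\infty$.

## 6. Proofs

### 6.1 Proof of Lemma 1

We drop the index $\kappa$ and write $\rho=\rho(q)$ and $M=M(q)$. The constants $a_1,\dots,a_4,a$ depend only on $M,F,\rho$ and $B$. Put

$$s=e+\kappa ky,\qquad v=\dot r-s,\qquad x=|e|+k|y|.$$

Then $\dot e=\eta-s$, $\dot q=\eta+v$ and $|s|\le\kappa x$. Moreover,

$$\rho^2x\le\sqrt{2\Omega},\qquad \rho^2\le\rho_1^2+\sqrt\Omega,\qquad |\eta|^2\le c\rho E.\tag{16}$$

The second inequality holds because $\rho\le\rho_1$ if $|e|\le1$, while $\rho^2\le\rho^2|e|\le\sqrt\Omega$ if $|e|>1$.

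*Step 1: the derivative of $H$.* By (5), $\dot y=-\dot e+(k-1)e-(k^2+k+\chi)y$. Substituting $\dot e=\eta-e-\kappa ky$ gives

$$\dot H=\eta'(e-y)-D-\chi|y|^2+(\kappa-1)k\,y'(y-e).\tag{17}$$

*Step 2: the derivative of $E$.* By (6),

$$\dot s=-(\kappa k-1)\eta+b,\qquad b:=(\kappa k-1)s+\kappa k\big((k-1)e-(k+1)ky\big),$$

and $|b|\le3\kappa^2k^2x$. By (2),

$$C(q,\dot q)\dot q=C(q,\dot q)\eta+C(q,v)\eta+C(q,v)v,\qquad \tfrac12\dot E=\eta'M\dot\eta+\eta'C(q,\dot q)\eta.$$

Using (1), we obtain

$$\tfrac12\dot E=-(\kappa k-1)E+\eta'(u+d-\tau)+I_1+I_2+I_3,\tag{18}$$

where

$$I_1=-\eta'C(q,v)\eta-\eta'\big(F(q,v+\eta)-F(q,v)\big),\qquad I_2=\eta'Mb,$$

$$I_3=-\eta'\Delta,\qquad \Delta=N(q,v,\ddot r)-N(r,\dot r,\ddot r).$$

Assumption 1, the bound $|v|\le B+\kappa x$ and (16) give

$$I_1+|\eta|^2\le2c\rho(1+|v|)|\eta|^2\le2c^2\rho^2(1+B+\kappa x)E\le a_1\big(1+\kappa\sqrt\Omega\big)E,$$

$$I_2\le\sqrt{c\rho E}\,|b|\le a_2\kappa^2k^2\sqrt{\Omega E}.$$

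To estimate $\Delta$, put $\omega=|e|+|s|\le2\kappa x$. If $\omega\le1$, the arguments of $N$ lie in a compact set determined by $B$, so $|\Delta|$ is at most a constant times $\omega$. If $\omega>1$, Assumption 1 and $|v|\le B+\omega$ show that $|\Delta|$ is at most a constant times $\rho\omega^2$. Hence $|\Delta|\le a_3\rho(\omega+\omega^2)$ in both cases, and (16) gives

$$I_3\le\sqrt{c\rho E}\,|\Delta|\le a_4\kappa^2\big(\sqrt\Omega+\Omega\big)\sqrt E.$$

Therefore, for some $a\ge1$,

$$I_1+I_2+I_3+|\eta|^2\le aE+a\kappa\sqrt\Omega\,E+a\kappa^2k^2\sqrt{\Omega E}+a\kappa^2\Omega\sqrt E.$$

We apply the Young inequalities

$$a\kappa\sqrt\Omega\le\frac{\kappa k}{8}+\frac{2a^2\kappa\Omega}{k},\qquad a\kappa^2k^2\sqrt{\Omega E}\le\frac{\kappa k}{8}E+2a^2\kappa^3k^3\Omega,$$

$$a\kappa^2\Omega\sqrt E\le\frac{\kappa\Omega}{k}E+\frac{a^2}{4}\kappa^3k\,\Omega.$$

With $A:=3a^2$, equation (18) yields

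$$\tfrac12\dot E\le-\Big(\frac{3\kappa k}{4}-A-\frac{A\kappa\Omega}{k}\Big)E-|\eta|^2+\eta'(u+d-\tau)+A\kappa^3k^3\Omega.\tag{19}$$

*Step 3: the derivative of $W$.* By (4) and (8),

$$\frac{A\kappa\Omega}{k}\le\frac{A\kappa\chi}{k}+\frac{2A\kappa\varepsilon}{k}\le\frac{A\kappa\chi}{k}+\frac{\kappa k}{4}.$$

If $\kappa k\ge2A+1$, the bracket in (19) is therefore at least $\frac12-A\kappa\chi/k$. Since $\dot k=k\chi$,

$$\dot W=\frac{\dot E}{2k^6}-\frac{3\chi E}{k^6}+\dot H.$$

The term $\eta'(y-e)$ produced by $u$ cancels the first term of (17). Dropping $-\chi|y|^2$ gives (9). ∎

### 6.2 Proof of Lemma 2

Consider a solution on its maximal interval $[0,t_{\max})$. The letter $L$ denotes constants that do not depend on $X(0)$.

Since $\sigma=1$ when $|\hat\theta|^2\ge k^2+1$, we always have $\sigma|\hat\theta|^2\ge|\hat\theta|^2-2k^2$. By (6) and $\dot k\ge0$,

$$\frac{d}{dt}\frac{|\hat\theta|^2}{2\gamma k^6}\le-\frac{\eta_1'Y\hat\theta}{k^6}-\frac{|\hat\theta|^2}{\gamma k^6}+\frac{2}{\gamma k^4}.\tag{20}$$

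We also use

$$\eta_\kappa'(d-\tau)-|\eta_\kappa|^2\le\tfrac14|d-\tau|^2,\qquad 2H\le D\le\Omega\le\chi+2.\tag{21}$$

*Step 1: large gain.* Suppose that $k\ge k^*$ and take $\kappa=1$ in (9). The third term is non-positive and the fourth vanishes. Adding (20) cancels $\eta_1'Y\hat\theta$, and (21) then gives (10). If $k(s)\ge k^*$, then

$$\int_s^tk^{-3}\chi\,dl=\int_s^tk^{-4}\dot k\,dl\le\tfrac13k(s)^{-3}.\tag{22}$$

Integrating (10) now gives (11) for $s\le t<t_{\max}$.

*Step 2: small gain.* Let $[0,t_1)$ be the possibly empty interval on which $k<k^*$. On this interval take $\kappa=k^*$, so that $\kappa k\ge2A+1$. Add (9) and (20). The terms containing $Y\hat\theta$ leave the remainder

$$\frac{(\kappa-1)k\,y'Y\hat\theta}{k^6}\le\frac{|\hat\theta|^2}{2\gamma k^6}+LD.$$

Also $(\kappa-1)k\,y'(y-e)\le LD$ and $E_\kappa/k^6\le2V_\kappa$. With (21) we obtain

$$\dot V_\kappa\le-V_\kappa+L\chi V_\kappa+L(1+\chi).$$

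On this interval $\int\chi\,dt\le\ln k^*$, because $\chi=\frac{d}{dt}\ln k$. Choose $\alpha_0\in K_\infty$ such that $V_\kappa(0)$ and $V_1(0)$ are at most $\alpha_0(|X(0)|)$, and put $z(t)=\alpha_0(|X(0)|)\exp(-t)$. Gronwall's inequality gives

$$V_\kappa(t)\le L\,(z(t)+1),\qquad 0\le t<t_1.\tag{23}$$

Since $\eta_1=\eta_\kappa-(\kappa-1)ky$, we have $E_1\le2E_\kappa+2c\rho(q)\kappa^2k^2|y|^2$. Hence $V_1\le L\rho(q)V_\kappa$, where we take the same $L$ as in (23).

Define the continuous non-decreasing function

$$\hat\rho(l)=\max\{\rho(q):|q|\le B+\sqrt{2l}\}.$$

Then $\rho(q)\le\hat\rho(V_\kappa)$. Treating the cases $z(t)\le1$ and $z(t)>1$ separately, we get from (23)

$$V_1(t)\le2L^2\hat\rho(2L)+2L^2\hat\rho\big(2Lz(0)\big)\,z(t),\qquad 0\le t<t_1.$$

This is an estimate of the form (12). If $t_1<t_{\max}$, we combine it with (11) for $s=t_1$, using $V_1(0)\le z(0)$ when $t_1=0$. This proves (12) on $[0,t_{\max})$.

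*Step 3: continuation and boundedness.* By (12), $V_1$ is bounded. Hence $\rho(q(t))\le\bar\rho$ for a constant $\bar\rho$ that is uniform for bounded $X(0)$. It follows that

$$\frac{d}{dt}\ln k=\chi\le\bar\rho^4D.\tag{24}$$

For $t\ge t_1$, inequalities (10) and (22) give

$$\int_{t_1}^tD\,dl\le2V_1(t_1)+2G(t-t_1+1).$$

Thus $k$ is bounded on every bounded subinterval of $[0,t_{\max})$.

Bounds for $V_1$ and $k$ give bounds for $e,y,\hat\theta$ and $E_1$. They then bound $\eta_1$ by (16), and hence $\dot e,p,\xi$ and $u$. They also bound $\zeta$, because $\zeta(0)\le\zeta\le\ln k$. Therefore $t_{\max}=\infty$, and the boundedness claim in (c) follows.

Finally, if $k$ is bounded, then $\chi=\frac{d}{dt}\ln k$ is integrable. It is also Lipschitz in time, since $X$ is bounded and $\dot X$ is essentially bounded. Barbălat's lemma gives $\chi(t)\to0$. ∎

### 6.3 Proof of Theorem 1

Here $\chi=\Omega$ and (8) holds. Existence follows from Lemma 2. If $k$ is bounded, Lemma 2(c) gives $\Omega\to0$. If $k$ is unbounded, (11) gives $\limsup V_1\le2Gk(s)^{-3}$ for all large $s$, so $V_1\to0$. In both cases $e(t)\to0$.

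*Proof of (i).* Let $\delta\in L^2$. Put $\tilde\theta=\hat\theta-\theta$, $k_1=\max(k^*,|\theta|+1)$ and

$$U=W_1+\frac{|\tilde\theta|^2}{2\gamma k^6}\le2V_1+\frac{|\theta|^2}{\gamma}.$$

Suppose that $k\ge k_1$. If $\sigma>0$, then $|\hat\theta|>k\ge|\theta|+1$, so $\tilde\theta'\hat\theta\ge|\hat\theta|(|\hat\theta|-|\theta|)\ge1$. By (3), $Y\hat\theta+d-\tau=Y\tilde\theta+\delta$. Hence (6) and (9) with $\kappa=1$ give

$$\dot U\le-\frac{E_1}{2k^6}-D-\frac{\sigma}{\gamma k^6}+|\delta|^2+Ak^{-3}\Omega.\tag{25}$$

If $k$ never reaches $k_1$, it is bounded by $k_1$. Otherwise, let $t_2$ be the first time at which $k\ge k_1$. Integrating (25) and using (22), we obtain

$$\int_{t_2}^\infty D\,dt\le2V_1(t_2)+\frac{|\theta|^2}{\gamma}+\|\delta\|_2^2+A=:J.$$

By (24),

$$\sup_{t\ge0}k(t)\le\max(k(0),k_1)\exp(\bar\rho^4J).$$

By (12), this bound is uniform for $X(0)$ in bounded sets. Lemma 2(c) and the monotonicity of $k$ prove (i).

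*Proof of (ii).* Lemma 2(c) gives $\Omega\to0$, so $e\to0$ and $y\to0$. Since $\ddot e$ is essentially bounded, Barbălat's lemma gives $\dot e\to0$.

*Proof of (iii).* Let $\delta\equiv0$ and put $\varphi=|e|+|\dot e|+|y|+\sigma$. From now on $L$ denotes constants that are uniform for $X(0)$ in a bounded set. By (1), (3) and (5),

$$M(q)\ddot e=Y\tilde\theta+w,\qquad w=k^6(y-e)-N(q,\dot q,\ddot r)+N(r,\dot r,\ddot r).$$

By (i) and (6), $|w|\le L\varphi$ and $|d\tilde\theta/dt|\le L\varphi$. Fix $t$ and put $\vartheta=\tilde\theta(t)$. For $l\in[t,t+T]$,

$$Y(l)\vartheta=M(q(l))\ddot e(l)-w(l)-Y(l)\big(\tilde\theta(l)-\vartheta\big).$$

Multiply by $(Y(l)\vartheta)'$ and integrate over $[t,t+T]$. By PE, the left side is at least $\mu|\vartheta|^2$. On the right, integrate the first term by parts, using that $Y,\dot Y,M(q)$ and $\frac{d}{dt}M(q)$ are bounded. It follows that

$$|\tilde\theta(t)|\le L\Big(\varphi(t)+\varphi(t+T)+\int_t^{t+T}\varphi(l)\,dl\Big).\tag{26}$$

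By (ii) and (26), it remains to show that $\sigma\to0$. Let $k_\infty=\lim k(t)$ and $\nu>0$. We have

$$\frac{d}{dt}|\hat\theta|^2=-2\gamma\eta_1'Y\hat\theta-2\sigma|\hat\theta|^2,$$

and the first term tends to zero by (i) and (ii). For large $t$, this derivative is therefore at most $-h(\nu)<0$ whenever $|\hat\theta|^2\ge k_\infty^2+\nu$. Since $\nu$ is arbitrary, $\limsup|\hat\theta|\le k_\infty$. Hence $\sigma=h(|\hat\theta|^2-k^2)\to0$. ∎

### 6.4 Proof of Theorem 2

Since $|e|^2\le2V_1$, estimate (13) follows from (12). If $k_0\ge k^*$, use (11) with $s=0$, together with $k(0)>k_0$ and $V_1(0)\le\alpha_0(|X(0)|)$. ∎

### 6.5 Proof of Theorem 3

Now (25) holds for all $t\ge0$, with $\delta=0$. If $|e|\le1$, then $Ak^{-3}\Omega\le A\rho_1^4k^{-3}D\le D/2$ by the definition of $k^*$. If $|e|>1$, then $2U>1$, so $Ak^{-3}\Omega\le2Ak^{-3}\chi U$. In both cases,

$$\dot U\le-\frac{E_1}{2k^6}-\frac D2-\frac{\sigma}{\gamma k^6}+2Ak^{-3}\chi U.$$

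By (22) and Gronwall's inequality, for all $t\ge s\ge0$,

$$U(t)\le\exp(A)U(s),\qquad \int_s^\infty\Big(\frac{E_1}{2k^6}+\frac D2+\frac{\sigma}{\gamma k^6}\Big)dl\le\big(1+A\exp(A)\big)U(s).$$

For $|X(0)|\le R$, Theorem 1(i) bounds $k$ and $q$ uniformly. Thus $U$ lies between two positive multiples of $|Z|^2$. Since also $\sigma^2\le\sigma$, we obtain

$$|Z(t)|\le L|Z(s)|,\qquad \int_s^\infty\varphi^2\,dl\le L|Z(s)|^2.\tag{27}$$

The first inequality is the first claim of the theorem.

If $Y$ is PE, then (26), the Cauchy–Schwarz inequality and Fubini's theorem give $\int_s^\infty|\tilde\theta|^2dl\le L\int_s^\infty\varphi^2dl$. Hence $\int_s^\infty|Z|^2dl\le L|Z(s)|^2$. The first inequality in (27), applied at intermediate times, now yields

$$(t-s)|Z(t)|^2\le L\int_s^t|Z|^2\,dl\le L|Z(s)|^2.$$

So there is $T_R>0$ such that $|Z(s+T_R)|\le\frac12|Z(s)|$ for all $s\ge0$. Iterating this and using (27) once more proves (14). ∎

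### 6.6 Proof of Theorem 4

Estimate (13) is Theorem 2. We first bound $k$. Let $\bar\rho$ be as in (24), and choose

$$k_2\ge k^*,\qquad k_2^3\ge16G\bar\rho^4,\qquad \varepsilon k_2\ge2G\bar\rho^4.$$

If $k$ never reaches $k_2$, it is bounded by $k_2$. Otherwise, let $t_3$ be the first time at which $k\ge k_2$, and put $S=V_1-Gk^{-3}$. For $t\ge t_3$, inequalities (10) and (24) give

$$\dot S\le-S-\frac D2+4Gk^{-3}\chi\le-S-\frac D4\le-S-\frac{\chi}{4\bar\rho^4}.$$

If $\chi>0$, then $\varepsilon<\Omega\le2k^2\bar\rho^4V_1$. By the choice of $k_2$, this implies $V_1>Gk^{-3}$, that is, $S>0$. Thus $\chi=0$ on the set where $S\le0$, and on that set the derivative of $S^+$ vanishes almost everywhere. Consequently,

$$\frac{d}{dt}S^+\le-\frac{\chi}{4\bar\rho^4}=-\frac1{4\bar\rho^4}\frac{d}{dt}\ln k\qquad\text{for almost all }t\ge t_3.$$

Integration gives

$$\sup_{t\ge0}k(t)\le\max(k(0),k_2)\exp\big(4\bar\rho^4V_1(t_3)\big).$$

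By (12), this bound is uniform for $X(0)$ in bounded sets. Lemma 2(c) shows that $X$ and $u$ are bounded and that $\chi_\varepsilon(\Omega(t))\to0$. The function $\chi_\varepsilon$ is non-decreasing on $[0,\infty)$ and positive on $(\varepsilon,\infty)$, so $\limsup\Omega\le\varepsilon$. Since $|e|^2\le\Omega$, (15) follows. ∎

## 7. Conclusions

A smooth adaptive controller with $n+m+1$ states solves the global position-feedback tracking problem for uncertain Euler–Lagrange systems. Compared with [19], [18], [10] and [17], it removes the gain conditions, the restricted initialization, the discontinuities and the need for friction. It also allows unbounded inertia and provides a global practical KL estimate. Compared with [9] and [14], it does not use the inertia matrix.

The results have limitations. The feedback gain can become large, and we have not studied measurement noise or actuator limits. The residual-free estimate (14) requires both a sufficiently large $k_0$ and excitation. Exact tracking (Theorem 1) and bounded gain under persistent disturbances (Theorem 4) use different values of $\varepsilon$. Whether one smooth controller can deliver both, with no information on the size of the plant, remains open.
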